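\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb}
\newenvironment{proof}{\noindent {\it Proof.~~}}{\ \rule{1mm}{2mm}\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcounter{exa}
\newenvironment{example}{\refstepcounter{exa}\medskip\noindent{\bf Example \theexa.~~}}{\ \rule{1mm}{2mm}\medskip}
\def\Z{\mathbb Z}
\def\zp{{\mathbb Z}/p{\mathbb Z}}
\newcommand{\subgp}[1]{\langle{#1}\rangle}

\begin{document}
\title{On the critical pair theory in abelian groups:\\ $2$-atoms, simplices and projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $m$ and every finite abelian group $G$, we characterize the
generating sets $S$ such that $|S+T|\le\min(|G|-2,|S|+|T|+m)$ for some
set $T$ with at least two elements. The proof rests on an exact
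description of $2$-atoms. Hamidoune, Serra and Z\'emor treated
$m\le 4$ and found an exception at $m=5$. We show that an exception
of this kind with an atom of size $n$ requires $m\ge (n-1)^3-n$, and
that equality forces the atom to be a line of a finite projective
plane.
\end{abstract}

\section{Introduction}

By the Cauchy-Davenport Theorem, two nonempty subsets $S,T$ of $\zp$
with $S+T\ne\zp$ satisfy $|S+T|\ge |S|+|T|-1$. Critical pair theory
asks what can be said when
\begin{equation}\label{eq:critical}
|T|\ge 2\quad\mbox{and}\quad |S+T|\le\min(|G|-2,\ |S|+|T|+m)
\end{equation}
in an abelian group $G$. The case $m=-1$ was solved by Vosper
\cite{VOS} in groups of prime order and by Kemperman \cite{KEM} in
general. For $m=0$ the corresponding results are due to Hamidoune and
R{\o}dseth \cite{HR} and to Grynkiewicz \cite{GRY}. For arbitrary $m$,
Vosper's Theorem has the following extension.

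\begin{theorem}[Serra and Z\'emor, \cite{SZ}]\label{th:SZ}
Let $S,T\subset\zp$ satisfy \eqref{eq:critical}, with
$2\le |S|<p-\binom{m+4}{2}$. Then $S$ is a union of at most $m+2$
arithmetic progressions with a common difference.
\end{theorem}

This result comes from Hamidoune's isoperimetric method \cite{HALG},
in which $T$ is replaced by a {\em $2$-atom} of $S$. This is a
smallest set among those that minimize $|X+S|-|X|$ subject to
$|X|\ge2$ and $|X+S|\le|G|-2$, and the minimum is denoted by
$\kappa_2(S)$. A $2$-atom containing $0$ is known to be a subgroup or
a Sidon set. Subgroups and sets of size $2$ give immediate information
on $S$, so the difficulty lies in the Sidon atoms with three or more
elements. When $\kappa_2(S)=|S|+m$, their size is at most $m+3$
\cite{HA00,HSZ}. Hamidoune, Serra and Z\'emor were able to exclude
them for small $m$.

\begin{theorem}[{\cite[Theorem 21]{HSZ}}]\label{th:HSZ}
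Let $0\in S$ be a generating $2$-separable subset of a finite abelian
group $G$, with $\kappa_2(S)=|S|+m$, $m\le4$ and
$3\le|S|<|G|-\binom{m+4}{2}$. Then a $2$-atom containing $0$ is a
subgroup or has two elements.
\end{theorem}

They also showed, by an example in $\Z/7\Z\times\Z/q\Z$, that the
statement fails for $m=5$.

In this paper we describe $2$-atoms with no condition on $m$ or on the
size of $S$. Our main result is Theorem~\ref{th:main}. If $0\in A$ is a
$2$-atom of size $n$, then the set $(S+\subgp A)\setminus S$ is a
disjoint union of {\em simplices} $y_i-h_iA$, in each of which all the
$h_i$-fold sums are distinct, and
$$
m+n=\sum_i\binom{h_i+n-2}{n-2}.
$$

This identity gives sharp information on Sidon atoms with $n\ge3$.
Theorem~\ref{th:holes} replaces the bound $n\le m+3$ by the optimal
one, $n(n-3)/2\le m$. It also shows that $S$ is obtained from a union
of cosets of $\subgp A$ by deleting at most $\binom{m+4}{2}$ elements.
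If this union is not the whole group, then Theorem~\ref{th:plane} gives
$$
m\ge (n-1)^3-n .
$$
Equality forces $A$ to be a perfect difference set, and it occurs
whenever $n-1$ is a prime power. These results contain
Theorem~\ref{th:HSZ} and explain its range: the value $m=5$ belongs to
the Fano plane.

We then deduce a necessary and sufficient condition for $S$ to belong
to a pair satisfying \eqref{eq:critical} (Theorem~\ref{th:vosper}). We
also obtain a sharp form of Theorem~\ref{th:SZ} for all finite abelian
groups and sets of all sizes (Corollary~\ref{cor:progressions}), and a
Chowla-type criterion valid for every $m$ (Corollary~\ref{cor:chowla}).

These results assume only that $|T|\ge2$. When $S$, $T$ and the
complement of $S+T$ in $\zp$ all have more than about $m$ elements,
each of them is conjectured to lie in a single short progression. This
is the $3k-4$ conjecture modulo a prime, see \cite{GOY,GRY2}, and it is
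not settled here.

Section~\ref{sec:tools} recalls the isoperimetric facts that we need.
Section~\ref{sec:erosion} proves a decomposition lemma, which
Section~\ref{sec:atoms} applies to $2$-atoms. Section~\ref{sec:sidon}
contains the bounds for Sidon atoms and the examples that attain them.
The applications are in Section~\ref{sec:vosper}.

\section{Isoperimetric preliminaries}\label{sec:tools}

Throughout, $G$ is a finite abelian group and $S$ is a generating
subset containing $0$. For $X\subset G$ put
$$
\partial X=|X+S|-|X|,\qquad X^\star=-\bigl(G\setminus(X+S)\bigr),
$$
so that $\partial X=|G|-|X|-|X^\star|$. Call $X$ {\em admissible} if
$|X|\ge2$ and $|X^\star|\ge2$. The set $S$ is {\em $2$-separable} if
some set is admissible. In that case $\kappa_2(S)$ is the least value
of $\partial X$ over admissible sets. It is positive, because $S$
generates $G$. The admissible sets attaining it are the
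{\em $2$-fragments}, and the smallest of these are the
{\em $2$-atoms}. Both notions are invariant under translation.

We call $A$ a {\em Sidon set} if every nonzero element of $G$ is a
difference of two elements of $A$ in at most one way. The next lemma
is due to Hamidoune, see \cite{HALG} and \cite[Section 2]{HSZ}. We
include its short proof.

\begin{lemma}\label{lem:tools}
Let $A$ be a $2$-atom and $F$ a $2$-fragment of a $2$-separable set $S$.
\begin{itemize}
\item[(i)] $F^\star$ is a $2$-fragment.
\item[(ii)] If $|A\cap F|\ge2$ then $A\subset F$.
\item[(iii)] If $0\in A$ then $A$ is a subgroup or a Sidon set.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\kappa=\kappa_2(S)$. Since $0\notin F+S+F^\star$, we have
$F\subset F^{\star\star}$. Hence $F^\star$ is admissible and
$\partial F^\star\le|G|-|F^\star|-|F|=\kappa$. This proves (i), and
shows that $|F^\star|\ge|A|$.

Suppose that $|A\cap F|\ge2$, so that $\partial(A\cap F)\ge\kappa$. The
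submodular inequality
$$
\partial(A\cap F)+\partial(A\cup F)\le\partial A+\partial F=2\kappa
$$
gives $\partial(A\cup F)\le\kappa$. Therefore
$$
|(A\cup F)+S|\le|F|+|A|-2+\kappa=|G|-|F^\star|+|A|-2\le|G|-2 .
$$
So $A\cup F$ is admissible and $\partial(A\cup F)=\kappa$. It follows
that $A\cap F$ is a $2$-fragment, and the minimality of $A$ gives (ii).

If $A$ is not a Sidon set, then $|A\cap(A+x)|\ge2$ for some $x\ne0$,
and $A+x=A$ by (ii). For every $a\in A$ we then have
$\{a,a+x\}\subset A\cap(A+a)$, whence $A+a=A$. So $A$ is a subgroup.
\end{proof}

\section{The erosion technique}\label{sec:erosion}

The fainting technique of \cite{SZ,HSZ} estimates the sizes of the
successive layers $(S+iA)\setminus(S+(i-1)A)$. We work with the same
chain of sets, after passing to complements. Starting from its far
end, we shall determine the sets themselves.

In this section $A$ is any subset of $G$ with $0\in A$ and
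$|A|=n\ge2$, and $Q=\subgp A$. For $h\ge0$ we write $hA$ for the
$h$-fold sumset, with $0A=\{0\}$. A set $y+hA$ or $y-hA$ will be called
a {\em simplex of height $h$}. It is {\em free} if different multisets
of $h$ elements of $A$ have different sums, that is, if
$$
|hA|=\binom{h+n-1}{n-1}.
$$
The {\em erosion} of $X\subset G$ is
$$
X^\circ=\{x\in G:\ x+A\subset X\}\subset X .
$$
We say that $X$ is {\em closed} if every translate of $A$ with at
least two elements in $X$ is contained in $X$.

\begin{lemma}\label{lem:closed}
The erosion of a closed set is closed.
\end{lemma}

\begin{proof}
Let $X$ be closed and suppose that $x+a,\,x+a'\in X^\circ$ for distinct
$a,a'\in A$. For each $b\in A$, the elements $x+b+a$ and $x+b+a'$ lie
in $X$. Hence $x+b+A\subset X$, which says that $x+b\in X^\circ$.
\end{proof}

The uniqueness argument in the next proof is of the type familiar from
Newman's diamond lemma.

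\begin{lemma}[The Simplex Lemma]\label{lem:simplex}
Suppose that $H\subset G$ contains no coset of $Q$ and that $H^\circ$
is closed. Then $H$ is a disjoint union of free simplices $y_i+h_iA$,
in such a way that $H^\circ$ is the disjoint union of the free
simplices $y_i+(h_i-1)A$ with $h_i\ge1$.
\end{lemma}

\begin{proof}
Put $H_0=H$ and $H_{j+1}=H_j^\circ$. Then $H_{j+1}+A\subset H_j$, and
$H_j$ is closed for $j\ge1$ by Lemma~\ref{lem:closed}. The sequence is
decreasing. Its final value $X$ satisfies $X+A=X$, so it is a union of
cosets of $Q$ and must be empty. Let
$$
Y_j=H_j\setminus(H_{j+1}+A).
$$
These sets are pairwise disjoint, since
$Y_j\subset H_j\setminus H_{j+1}$.

A {\em $j$-expression} of $x$ is a pair $(y,\alpha)$, where $y\in Y_h$
for some $h\ge j$, and $\alpha$ is a multiset of $h-j$ elements of $A$
with sum $x-y$. An element that has a $j$-expression lies in $H_j$.

\medskip
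\noindent{\bf Claim.~~}{\it Every element of $H_j$ has exactly one
$j$-expression.}
\medskip

We use downward induction on $j$, the claim being empty for large $j$.
Let $x\in H_j$. If $x\in Y_j$ then $(x,\emptyset)$ is a $j$-expression
of $x$. It is the only one, since a nonempty multiset would put $x$ in
$H_{j+1}+A$.

Suppose now that $x\in H_{j+1}+A$. By induction $x$ has a
$j$-expression, and the multiset in any such expression is nonempty.
Let $(y,\alpha)$ and $(y',\alpha')$ be two of them, and choose
$a\in\alpha$ and $a'\in\alpha'$. Removing these elements gives
$(j+1)$-expressions of $x-a$ and of $x-a'$. If $a=a'$, these two
expressions coincide by induction, and we are done.

If $a\ne a'$, put $w=x-a-a'$. The distinct elements $w+a'$ and $w+a$
lie in the closed set $H_{j+1}$, so $w\in H_{j+2}$. Let $(z,\beta)$ be
a $(j+2)$-expression of $w$. Adjoining $a'$ to $\beta$ gives a
$(j+1)$-expression of $x-a$. By uniqueness at level $j+1$, we have
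$y=z$, and $\alpha$ is $\beta$ with $a$ and $a'$ adjoined. The same
holds for $(y',\alpha')$ by symmetry. This proves the claim.

Let $y_i$ run through the elements of all the sets $Y_h$, and put
$h_i=h$ when $y_i\in Y_h$. The lemma is the claim for $j=0$ and $j=1$.
\end{proof}

We shall use the notation
$$
\nu_h=\binom{h+n-2}{n-2},\qquad \tau_h=\binom{h+n-2}{n-1}.
$$
A simplex of height $h$ in Lemma~\ref{lem:simplex} has
$\tau_{h+1}=\tau_h+\nu_h$ elements, of which $\tau_h$ lie in $H^\circ$.
Note also that
\begin{equation}\label{eq:ratio}
h\,\nu_h=(n-1)\,\tau_h .
\end{equation}

\section{The structure of $2$-atoms}\label{sec:atoms}

\begin{theorem}\label{th:main}
Let $0\in S$ be a generating $2$-separable subset of a finite abelian
group $G$, and write $\kappa_2(S)=|S|+m$. Let $0\in A$ be a $2$-atom of
$S$, with $|A|=n$ and $Q=\subgp A$. Then $(S+Q)\setminus S$ is a
disjoint union of free simplices $y_i-h_iA$, and $(S+Q)\setminus(S+A)$
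is the disjoint union of the simplices $y_i-(h_i-1)A$ with $h_i\ge1$.
Moreover
\begin{equation}\label{eq:main}
m+n=\sum_i\binom{h_i+n-2}{n-2}.
\end{equation}
\end{theorem}

\begin{proof}
Let $H=-((S+Q)\setminus S)$. Every coset of $Q$ in $S+Q$ meets $S$, so
$H$ contains no coset of $Q$. For $x\in-(S+Q)$, we have $x+A\subset H$
if and only if $-x\notin S+A$. Thus
\begin{equation}\label{eq:erosion}
H^\circ=-\bigl((S+Q)\setminus(S+A)\bigr)=A^\star\cap\bigl(-(S+Q)\bigr).
\end{equation}
By Lemma~\ref{lem:tools}(i), $A^\star$ is a $2$-fragment. Part (ii) of
that lemma, applied to the translates of $A$, says that $A^\star$ is
closed. Its intersection with a union of cosets of $Q$ is closed as
well. So the Simplex Lemma applies to $H$, and a change of sign gives
the two decompositions. Finally,
$$
\sum_i\nu_{h_i}=|H|-|H^\circ|=|S+A|-|S|=m+n,
$$
which is \eqref{eq:main}.
\end{proof}

When $n=2$ the simplices are arithmetic progressions, and
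\eqref{eq:main} says that there are $m+2$ of them.

\section{Sidon atoms with at least three elements}\label{sec:sidon}

In the theorems and the lemma of this section we keep the notation of
Theorem~\ref{th:main} and of its proof, and we assume that
\begin{center}
$n\ge3$ and $A$ is not a subgroup.
\end{center}
Put
$$
\nu=m+n=\sum_i\nu_{h_i},\qquad \tau=|H^\circ|=\sum_i\tau_{h_i}.
$$
If $S+Q=G$, then $H^\circ=A^\star$ is a $2$-fragment, so $\tau\ge n$.
If $S+Q\ne G$, then $Q$ is admissible, and $\partial Q\ge\kappa_2(S)$
reads
\begin{equation}\label{eq:Q}
|H|\ge|Q|+m .
\end{equation}
As $A$ is a Sidon set, $|Q|\ge n(n-1)+1$. Since $\tau=|H|-\nu$, we get
\begin{equation}\label{eq:tau}
\tau\ge|Q|-n\ge(n-1)^2\qquad\mbox{whenever }S+Q\ne G .
\end{equation}
In particular $\tau\ge n$ in both cases.

\begin{theorem}\label{th:holes}
We have
$$
m\ge\frac{n(n-3)}2\qquad\mbox{and}\qquad |S+Q|-|S|\le\binom{m+4}{2}.
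$$
Equality holds in the second bound if and only if $n=3$ and
$(S+Q)\setminus S$ is a single simplex of height $m+2$.
\end{theorem}

\begin{proof}
If some $h_i$ is at least $2$, then $\nu\ge\nu_2=\binom n2$. Otherwise
\eqref{eq:ratio} gives $\nu\ge(n-1)\tau\ge n(n-1)$. In either case
$m=\nu-n\ge n(n-3)/2$.

From $\nu_h\ge1+(n-2)h$ we get $h_i\le(\nu-1)/(n-2)$ for every $i$. By
\eqref{eq:ratio},
$$
|H|=\sum_i\nu_{h_i}\Bigl(1+\frac{h_i}{n-1}\Bigr)
\le\nu\Bigl(1+\frac{\nu-1}{(n-1)(n-2)}\Bigr).
$$
For $n=3$ the right hand side is $\binom{\nu+1}{2}=\binom{m+4}{2}$.
Equality means that every $h_i$ equals $\nu-1=m+2$, and then there is
only one simplex. For $n\ge4$ the first bound gives $m\ge2(n-3)$, so
$\nu\le(3m+6)/2$. Hence
$$
|H|\le\frac{\nu(\nu+5)}6\le\frac{3m^2+22m+32}{8}<\binom{m+4}{2},
$$
which completes the proof.
\end{proof}

The term $\binom{m+4}{2}$ is already best possible in groups of prime
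order \cite{SZ}. The following example shows that every pair $(m,n)$
allowed by the first bound occurs.

\begin{example}\label{ex:large}
Let $n\ge3$ and $m=n(n-3)/2+j$ with $j\ge0$. Consider the sets of
integers
$$
A=\{10,10^2,\ldots,10^n\},\qquad H=2A\cup\{10^{n+1},\ldots,10^{n+j}\},
$$
and reduce them modulo a prime $p>2\max H$. Comparing digits shows
that a nonzero residue has at most $n$ representations as a difference
of two elements of $H$.

Let $S=\zp\setminus(-H)$. If $X$ is admissible then
$X+X^\star\subset H$. The difference of two distinct elements of $X$
therefore has at least $|X^\star|$ representations, so $|X^\star|\le n$.
In the same way $|X|\le n$. On the other hand $A\subset A^\star$. Hence
$A$ is a $2$-atom and $\kappa_2(S)=p-2n=|S|+m$.
\end{example}

In this example $S$ is almost the whole group. We now turn to the case
$S+Q\ne G$, where $m$ has to be much larger. The reason is that $H$
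must be large compared with $Q$, by \eqref{eq:Q}, while a high simplex
forces $Q$ itself to be large.

\begin{lemma}\label{lem:packing}
There are integers $e_i\ge0$ with $\sum_ie_i\le(n-3)\binom n2$ such
that, for every $i$,
$$
|Q|\ge\tau_{h_i}+n\,\nu_{h_i}-e_i .
$$
\end{lemma}

\begin{proof}
Let $a,a'$ be distinct elements of $A$. The set $\{a,a'\}$ is
admissible and smaller than $A$, so $\partial\{a,a'\}\ge\partial A+1$.
Equivalently,
$$
|(S+A)\setminus(S+\{a,a'\})|\le n-3 .
$$
By \eqref{eq:erosion}, this says that at most $n-3$ elements
$x\notin H^\circ$ satisfy $x+a,\,x+a'\in H$.

Let $\Delta_i$ be the $i$th simplex of $H$, and put
$$
r_i(x)=|(x+A)\cap\Delta_i|,\qquad
e_i=\sum_{x\notin H^\circ}\binom{r_i(x)}2 .
$$
The simplices are disjoint, so summing over the pairs $\{a,a'\}$ gives
the bound on $\sum e_i$.

By the Simplex Lemma, $r_i$ equals $n$ on $\tau_{h_i}$ elements of
$H^\circ$ and vanishes on the rest of $H^\circ$. Since
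$\sum_xr_i(x)=n|\Delta_i|$, it follows that
$\sum_{x\notin H^\circ}r_i(x)=n\nu_{h_i}$. We have $r-\binom r2\le1$
for every integer $r\ge1$. Hence $r_i$ is positive on at least
$n\nu_{h_i}-e_i$ elements outside $H^\circ$. The lemma follows, because
the support of $r_i$ lies in a single coset of $Q$.
\end{proof}

Recall that $A$ is a {\em perfect difference set} in $Q$ if every
nonzero element of $Q$ is a difference of two elements of $A$ in
exactly one way. The translates of $A$ in $Q$ are then the lines of a
projective plane of order $n-1$.

\begin{theorem}\label{th:plane}
Suppose that $S+Q\ne G$. Then $|Q|\le\binom{m+4}{2}-m$ and
\begin{equation}\label{eq:cubic}
m\ge(n-1)^3-n .
\end{equation}
If equality holds in \eqref{eq:cubic}, then $A$ is a perfect difference
set in $Q$, and $(S+Q)\setminus S$ is a disjoint union of $(n-1)^2$
translates of $-A$.
\end{theorem}

\begin{proof}
The bound on $|Q|$ follows from \eqref{eq:Q} and
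Theorem~\ref{th:holes}. We must show that $\nu\ge(n-1)^3$. Let $h$ be
the largest of the $h_i$. We have $h\ge1$ since $\tau>0$. By
\eqref{eq:ratio} and \eqref{eq:tau},
\begin{equation}\label{eq:nu}
\nu\ge\frac{n-1}{h}\,\tau\ge\frac{n-1}{h}\,(|Q|-n).
\end{equation}
We distinguish three cases.

\medskip
\noindent{\it Case 1.\/} $h=1$.

Inequalities \eqref{eq:nu} and \eqref{eq:tau} give $\nu\ge(n-1)^3$. If
equality holds, then no simplex has height $0$, and
$\tau=|Q|-n=(n-1)^2$. So there are $(n-1)^2$ simplices, all of height
$1$. Moreover $|Q|=n(n-1)+1$, so the Sidon set $A$ is a perfect
difference set.

\medskip
\noindent{\it Case 2.\/} $h=2$.

Here $\tau_2=n$ and $\nu_2=\binom n2$. For each simplex of height $2$,
Lemma~\ref{lem:packing} gives
$$
\tau\ge|Q|-n\ge n\binom n2-e_i .
$$
If there is only one such simplex, we use $e_i\le(n-3)\binom n2$ to get
$\tau\ge3\binom n2$. Then
$$
\nu\ge\binom n2+(n-1)(\tau-n)\ge(n-1)\,\frac{n(3n-4)}2>(n-1)^3 .
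$$
If there are at least two, then one of them has
$e_i\le\frac{n-3}2\binom n2$. Hence $\tau\ge\frac{n+3}2\binom n2$, and
\eqref{eq:nu} yields
$$
\nu\ge(n-1)^2\,\frac{n(n+3)}8>(n-1)^3,
$$
because $n^2-5n+8>0$.

\medskip
\noindent{\it Case 3.\/} $h\ge3$.

By Lemma~\ref{lem:packing} we have $|Q|-n\ge D_h$, where
$$
D_k=\tau_k+n\nu_k-(n-3)\binom n2-n .
$$
Since $n^3-2n^2-6n+18>0$ for $n\ge3$,
$$
D_3=\frac{n(n-1)(n^2-2n+12)}{6}>3(n-1)^2 .
$$
For $k\ge3$ we also have
$$
D_{k+1}-D_k\ge\tau_{k+1}-\tau_k=\nu_k\ge\binom{n+1}{3}\ge(n-1)^2,
$$
the last inequality being equivalent to $(n-2)(n-3)\ge0$. Therefore
$D_h>h(n-1)^2$, and \eqref{eq:nu} gives $\nu>(n-1)^3$.
\end{proof}

For $n\ge3$ we have $(n-1)^3-n\ge5$. So $m\le4$ forces $S+Q=G$, and
Theorem~\ref{th:holes} then gives Theorem~\ref{th:HSZ}. The next
example shows that \eqref{eq:cubic} is attained whenever $n-1$ is a
prime power. For $n=3$ it is the example of \cite{HSZ}.

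\begin{example}\label{ex:singer}
Let $q$ be a prime power. By Singer's Theorem \cite{SIN}, the cyclic
group $Q$ of order $q^2+q+1$ contains a perfect difference set $A$ of
size $n=q+1$, and we may assume that $0\in A$. Let $\ell$ be a prime
that is large in terms of $q$, and let $X\subset\Z/\ell\Z$ be a Sidon
set of size $q^2$. In $G=Q\times\Z/\ell\Z$, let $S$ be a translate
containing $0$ of
$$
S_0\times X,\qquad\mbox{where }S_0=Q\setminus(-A).
$$
Then $|S|=q^4$. Since $|S_0|>|Q|/2$ and $|X|\ge2$, the set $S$
generates $G$.

Let $Y\subset Q$ with $|Y|\ge2$. An element $z\in Q$ is missing from
$S_0+Y$ exactly when $Y\subset z+A$, and this happens for at most one
$z$. Thus $\partial Y=q^2(|Q|-1)-|Y|$ if $Y$ lies in a translate of
$A$, and $\partial Y=q^2|Q|-|Y|$ otherwise. In both cases
$$
\partial Y\ge q^4+q^3-q-1=\partial A,
$$
with equality only for $Q$ and for the translates of $A$.

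Now let $0\in B$ be a $2$-atom of $S$, so that
$\partial B\le\partial A$. Suppose that $B\not\subset Q$. Then
$|\subgp B|\ge\ell$. If $B$ is a subgroup, then $\partial B$ is a
positive multiple of $|B|$, which is impossible for large $\ell$. If
$B$ is not a subgroup and $|B|\ge3$, then Theorem~\ref{th:holes}
bounds $|S+\subgp B|$ in terms of $q$, which is again impossible. If
$|B|=2$, then $S+B$ meets at least $q^2-1$ cosets of $Q$ that $S$ does
not meet, because $X$ is a Sidon set. This gives
$\partial B\ge2q^4-q^2-2>\partial A$.

Hence $B\subset Q$. It follows that $A$ is a $2$-atom, with $S+Q\ne G$
and $m=q^3-q-1=(n-1)^3-n$.
\end{example}

\section{The Theorems of Vosper and Chowla for every $m$}\label{sec:vosper}

We can now characterize the sets that belong to a pair satisfying
\eqref{eq:critical}. For $d\ne0$, say that $S$ has {\em at most $k$
components with difference $d$} if it is a union of cosets of
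$\subgp d$ and of at most $k$ arithmetic progressions with difference
$d$. This is equivalent to $|S+\{0,d\}|\le|S|+k$.

\begin{theorem}\label{th:vosper}
Let $0\in S$ be a generating subset of a finite abelian group $G$, and
let $m\ge-1$. There is a set $T$ satisfying \eqref{eq:critical} if and
only if one of the following conditions holds.
\begin{itemize}
\item[(i)] There is a nonzero subgroup $Q$ with $S+Q\ne G$ and
$|S+Q|\le|S|+|Q|+m$.
\item[(ii)] There is $d\ne0$ with $|S+\{0,d\}|\le|G|-2$ such that $S$
has at most $m+2$ components with difference $d$.
\item[(iii)] There is a Sidon set $0\in A$ of size $n\ge3$, with
$|S+A|\le|G|-2$, such that $(S+\subgp A)\setminus S$ is a disjoint
union of free simplices $y_i-h_iA$ and
$$
\sum_i\binom{h_i+n-2}{n-2}\le m+n .
$$
\end{itemize}
In (iii) one may further require that $n(n-3)/2\le m$, that the
simplices have at most $\binom{m+4}{2}$ elements altogether, and that
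either $S+\subgp A=G$ or $(n-1)^3-n\le m$.
\end{theorem}

\begin{proof}
If $T$ exists, then $S$ is $2$-separable and $\kappa_2(S)\le|S|+m$. Let
$0\in A$ be a $2$-atom. If $A$ is a subgroup we have (i), and if
$|A|=2$ we have (ii). Otherwise Lemma~\ref{lem:tools} and Theorems
\ref{th:main}, \ref{th:holes} and \ref{th:plane} give (iii), with the
further requirements.

Conversely, take $T=Q$ in case (i) and $T=\{0,d\}$ in case (ii). In
case (iii), the simplices $y_i-(h_i-1)A$ with $h_i\ge1$ are free,
pairwise disjoint and contained in $(S+\subgp A)\setminus(S+A)$. Hence
$|S+A|-|S|\le\sum_i\nu_{h_i}\le m+n$, and we may take $T=A$.
\end{proof}

\begin{corollary}\label{cor:progressions}
Let $m\ge-1$, and let $N$ be the largest integer with $N(N-3)/2\le m$.
Suppose that $0\in S$ generates $G$ and that $S,T$ satisfy
\eqref{eq:critical}. Then either condition (i) of
Theorem~\ref{th:vosper} holds, or $S$ has at most
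$$
m+N=m+\Bigl\lfloor\tfrac32+\sqrt{2m+\tfrac94}\Bigr\rfloor
$$
components with some difference $d\ne0$. This number is best possible
for every $m$, even in groups of prime order.
\end{corollary}

\begin{proof}
In case (ii) of Theorem~\ref{th:vosper} there is nothing to prove,
since $N\ge2$. In case (iii) we have $n\le N$, and any nonzero $d\in A$
satisfies $|S+\{0,d\}|\le|S+A|\le|S|+m+N$.

Sharpness is clear for $m=-1$. For $m\ge0$, take $n=N$ in
Example~\ref{ex:large}. For every $d\ne0$ we have
$$
|S+\{0,d\}|-|S|=|H|-|H\cap(H+d)|\ge|H|-N=m+N,
$$
as required.
\end{proof}

Chowla's extension of the Cauchy-Davenport Theorem \cite{CHO} excludes
subgroups by a condition on the orders of the elements of $S$. A
condition of this type excludes the larger Sidon atoms as well.

\begin{corollary}\label{cor:chowla}
Let $0\in S$ be a generating $2$-separable subset of $G$ with
$\kappa_2(S)\le|S|+m$, where $m\ge0$, and $|S|<|G|-\binom{m+4}{2}$.
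Suppose that every nonzero element of $S$ has order greater than
$$
\max\Bigl(|S|+m,\ \binom{m+4}{2}-m\Bigr).
$$
Then the $2$-atoms of $S$ have two elements, and $S$ has at most $m+2$
components with some difference $d\ne0$.
\end{corollary}

\begin{proof}
Suppose that $0\in A$ is a $2$-atom with $|A|\ge3$, and let
$Q=\subgp A$. The admissible set $A\setminus\{0\}$ is not a
$2$-fragment, so $S+(A\setminus\{0\})=S+A$. This set contains $0$, and
therefore $S$ contains a nonzero element of $Q$.

If $A=Q$, then $|Q|$ divides $\kappa_2(S)$, so $|Q|\le|S|+m$. Otherwise
Theorem~\ref{th:holes} and the bound on $|S|$ give $S+Q\ne G$. Then
$|Q|\le\binom{m+4}{2}-m$ by Theorem~\ref{th:plane}. Either conclusion
contradicts the hypothesis on the orders.
\end{proof}

For $m\le4$ it is enough that the orders exceed $|S|+m$, see
\cite[Corollary 22]{HSZ}. Our last example shows that this weaker
condition does not suffice for all $m$.

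\begin{example}
Let $A=\{0,1,64\}\subset\Z/109\Z$ and $H=10A$. Then $H$ is the image of
the triangle
$$
\Delta=\{(i,j)\in\Z^2:\ i,j\ge0,\ i+j\le10\}
$$
under the map $(i,j)\mapsto i+64j$. The kernel $\Lambda$ of this map
has basis $(7,5)$, $(12,-7)$. For $v=(i,j)$ put
$$
\|v\|=\max(|i|,|j|,|i+j|)\ \ge\ |v|=\sqrt{i^2+ij+j^2}.
$$
The set $\Delta\cap(\Delta+v)$ has $\binom{12-\|v\|}{2}$ elements when
$\|v\|\le10$, and is empty otherwise. For the Euclidean norm $|\cdot|$,
the lattice $\Lambda$ is hexagonal with minimum $\sqrt{109}$. Its six
shortest vectors have $\|v\|=12$, and all its other nonzero vectors
have $\|v\|>18$. In particular $|H|=66$ and $|9A|=55$.

We claim that $|H\cap(H+x)|\le55$ for every $x\ne0$. This number is
the sum of $\binom{12-\|v\|}{2}$ over the preimages $v$ of $x$ with
$\|v\|\le10$. There are at most four of these, since they are distinct
modulo $2\Lambda$. If there are any, let $\delta$ be their smallest
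norm. If $\delta\le5$, the others have norm at least $12-\delta$, and
the sum is at most $\binom{12-\delta}{2}+3\binom{\delta}{2}\le55$. If
$\delta\ge6$, at most three of them have norm $6$, because any two
such preimages differ by a shortest vector of $\Lambda$. The sum is
then at most $3\cdot15+10=55$. This proves the claim.

In $G=(\Z/109\Z)^2$, let $S$ be a translate containing $0$ of
$\bigl((\Z/109\Z)\setminus(-H)\bigr)\times\{0,1\}$. Then $S$ generates
$G$ and $|S|=86$. We have
$$
\partial(A\times\{0\})\le2(109-55)-3=105 .
$$
By the claim, a two-element set contained in a coset of the first
factor has $\partial\ge106$. Any other two-element set has
$\partial\ge86+43-2$. So $\kappa_2(S)=|S|+m$ with $m\le19$, and no
$2$-atom has two elements. Yet $|S|<|G|-\binom{m+4}{2}$, and every
nonzero element of $G$ has order $109>|S|+m$.
\end{example}

\end{document}
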